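\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,a4,parskip,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Or}{O}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Equations for all Shioda--Inose sandwiches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed equations for the Kummer sandwich of every complex abelian surface,
whatever its polarisation, in terms of its period matrix.
All Shioda--Inose structures arise in this way from a single family of 2-isogenies with six moduli.
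No family of smaller dimension contains them all.
\end{abstract}

\maketitle

\section{Introduction}

A Shioda--Inose structure links an abelian surface $A$ to a K3 surface $X$ with the same transcendental lattice
through a double cover $X\dashrightarrow\Km(A)$.
For products of elliptic curves, Shioda \cite{Sh} found a double cover in the opposite direction,
so that $X$ is sandwiched by $\Km(A)$.
Ma \cite{Ma} deduced from the Torelli theorem that such a cover always exists.
For a polarisation of type $(1,N)$, explicit sandwiches were constructed for $N=1,2,3,5,7$ in \cite{Ku,vGS,Ko},
and then by Sch\"utt \cite{Sch} for three infinite series of $N$.
These series are defined by congruence conditions on the prime factors of $N$.
They have density zero, and the first value they miss is $6$.

In this paper we remove all conditions on $N$ and compute the sandwich from the period matrix of $A$.
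To state the result, put
\begin{gather*}
Q(z)=z_1^2+z_2^2+z_3^2+5z_4^2,\\
R=\Z^4\cup(\Z+\tfrac12)^4,\qquad R_0=\{v\in\Z^4: v_1+\dots+v_4\text{ even}\}.
\end{gather*}
For $r\in\Z/5\Z$ define integers $C(d,r)$ by
\begin{equation}\label{eq:g}
g_r(\tau)=\sum_{d\in\Z} C(d,r)\,q^{d/10}
=\frac1{\eta(\tau)^{3}}\sum_{\substack{s\in\Z\text{ odd}\\ 2s\equiv r\bmod 5}}(-1)^{(s-1)/2}q^{s^2/40},
\end{equation}
where $q=e^{2\pi i\tau}$ and $\eta$ is Dedekind's function. Thus $g_0=0$ and
\[
g_2=-g_3=q^{-1/10}(1+3q+8q^2+\dots),\qquad g_4=-g_1=q^{1/10}(1+2q+6q^2+\dots).
\]
Let $Z=(\tau,z,\omega)\in\C\times\C^4\times\C$ vary in the tube domain
\[
\im\tau>0,\qquad \Delta(Z):=\im\tau\,\im\omega-Q(\im z)>0.
\]
For $\lambda=(n,l,m)\in\Z\times 2R\times\Z$ write $|l|=l_1+\dots+l_4$ and
\[
\zeta_\lambda=e^{\pi i(n\tau+l\cdot z+m\omega)},\qquad
C(\lambda)=C\bigl(5nm-\tfrac14(5l_1^2+5l_2^2+5l_3^2+l_4^2),\,l_4\bigr).
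\]
Let $\epsilon_\lambda=1$ if $n\equiv m\equiv l_4\bmod 2$, and $\epsilon_\lambda=-1$ otherwise.
We write $\lambda>0$ if $(m,n,l_4)$ is lexicographically positive.
The eight indices $j=(\delta,\alpha,\beta)\in\{\pm1\}^3$ give eight Lambert series
\begin{equation}\label{eq:gamma}
\gamma_j(Z)=\frac\delta2+\sum_{\lambda>0}C(\lambda)\,
\frac{\delta\epsilon_\lambda\zeta_\lambda^2-(1+\delta\epsilon_\lambda)\,\alpha^m\beta^{|l|/2}\zeta_\lambda}{1-\zeta_\lambda^2}.
\end{equation}
They converge for $\Delta(Z)>1/5$ and continue meromorphically to the tube domain.
Every $Z$ can be moved into the range of convergence by substitutions
which permute the $\gamma_j$ up to a common sign (see \ref{ss:conv}).

\begin{Theorem}\label{thm}
For every $N\in\N$ there is a primitive vector $v\in R$ with $v\notin R_0$ and $Q(v)=N$.
Let $A$ be any $(1,N)$-polarised abelian surface, with period matrix
$\left(\begin{smallmatrix}1&0&\tau_1&\tau_2\\0&N&\tau_2&\tau_3\end{smallmatrix}\right)$.
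Evaluate the $\gamma_j$ at $Z=(\tau_1,\tau_2v/N,\tau_3/N)$ and write
\[
c(t)=\prod_j(t-\gamma_j)=a(t)^2-4b(t),\qquad a\text{ monic of degree }4,\quad \deg b\le3.
\]
(At a pole of the $\gamma_j$, make the coordinate change \eqref{eq:pole} before evaluating.)
Consider the elliptic surfaces
\begin{equation}\label{eq:XY}
X:\; y^2=x(x^2+a(t)x+b(t)),\qquad Y:\; y^2=x(x^2-2a(t)x+c(t)).
\end{equation}
\begin{enumerate}
\item
We have $Y\cong\Km(A)$, and the 2-isogenies $Y\dashrightarrow X\dashrightarrow Y$ form a sandwiched Shioda--Inose structure.
Every K3 surface whose transcendental lattice embeds primitively into $U^2+\langle-2N\rangle$ occurs as $X$.
\item
Every rational map of degree $2$ between $X$ and $\Km(A)$, in either direction,
is the respective isogeny up to automorphisms of source and target.
\item
The family \eqref{eq:XY} with $\deg a\le4$, $\deg b\le3$ has six moduli.
No algebraic family of K3 surfaces over a base of dimension at most five, irreducible or not,
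contains all K3 surfaces with a Shioda--Inose structure.
\end{enumerate}
\end{Theorem}

The proof is completed in \ref{ss:proof} and Section \ref{s:opt}.
From \cite{Sch} we take the idea of obtaining sandwiches by lattice enhancement from a larger family with a 2-torsion section.
The three families used there all lie in \eqref{eq:XY}:
they are given by $(\deg a,\deg b)=(3,2)$, by $b=t$ and by $b=t^3$.
A general member of our family is determined by the eight zeros of $c$.
We show that these zeros are modular forms of weight one, and this weight is so small that they are determined by their poles.

Section \ref{s:SI} recalls the background and proves the uniqueness of the double covers.
Section \ref{s:fam} constructs the family, and Section \ref{s:series} identifies the eight series.
We work over $\C$.
As in \cite{Sch}, the Kummer surface is recognised by its transcendental lattice;
we do not express $t,x,y$ as theta functions on $A$.

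\section{Shioda--Inose structures and double covers}\label{s:SI}

We write $T_X$ for the transcendental lattice, $U$ for the hyperbolic plane and $+$ for orthogonal sums.
Root lattices are negative definite.
For an abelian surface $A$ there is a Hodge isometry $T_{\Km(A)}\cong T_A(2)$.
A Shioda--Inose structure \cite{SI,Mo} is a rational map $X\dashrightarrow\Km(A)$ of degree $2$
whose push-forward identifies $T_X(2)$ with $T_{\Km(A)}$.
A sandwich adds a rational map $\Km(A)\dashrightarrow X$ of degree $2$.

\begin{Theorem}[Morrison \cite{Mo}, Ma \cite{Ma}]
An algebraic K3 surface $X$ has a Shioda--Inose structure exactly when
$T_X$ embeds primitively into some $U^2+\langle-2N\rangle$.
In this case a sandwich exists.
\end{Theorem}

The explicit sandwiches of \cite{Ku,vGS,Ko,Sch}, and ours, consist of the classical isogenies between the curves \eqref{eq:XY}:
\begin{align*}
X\dashrightarrow Y:&\quad (x,y)\mapsto\bigl(y^2/x^2,\;y(b-x^2)/x^2\bigr),\\
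Y\dashrightarrow X:&\quad (x,y)\mapsto\bigl(y^2/(4x^2),\;y(c-x^2)/(8x^2)\bigr).
\end{align*}
For $N=1$, Clingher and Doran \cite{CD} expressed $a,b$ by Siegel modular forms,
and $c$ is the Satake sextic of \cite{MS}.
Theta formulas for Kummer surfaces with a few other small polarisations are given in \cite{CM}.
The closest analytic result is that of Clingher, Malmendier and Williams \cite{CMW}.
They identify $a,b$ with orthogonal modular forms when $T_X=U^2+A_1^k$, $k\le5$.
The case $k=2$ underlies Sch\"utt's first series, and the case $k=3$ is the divisor $\deg a=3$ in our family.
These families are suited to odd $N$; compare \cite[Remark 7]{Sch}.

We shall use two standard facts.
First, a K3 surface of Picard number at least $12$ is determined by the Hodge isometry class of its transcendental lattice
(by \cite[Cor.~2.10]{Mo} and the Torelli theorem).
Secondly, let $W\dashrightarrow W'$ be a rational map of degree $2$ between K3 surfaces.
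Its covering involution $\iota$ is symplectic, with anti-invariant lattice $E_8(2)$.
If $\Lambda^\iota$ denotes the invariant part of $\Lambda=H^2(W,\Z)$, then push-forward gives a Hodge isometry
\begin{equation}\label{eq:Nik}
\bigl(T_W\otimes\Q\cap(\Lambda^\iota)^\vee\bigr)(2)\cong T_{W'},
\qquad\text{where }(\Lambda^\iota)^\vee=\tfrac12(1+\iota)\Lambda
\end{equation}
(see \cite[\S2]{N91}, \cite[Prop.~2.1]{Ma}).
The next statement follows by the lattice methods of Nikulin and Morrison.

\begin{Proposition}\label{prop:unique}
Let $W,W'$ be algebraic K3 surfaces of Picard number at least $17$ with $T_{W'}\cong T_W(2)$ or $T_W\cong T_{W'}(2)$.
Then any two rational maps $W\dashrightarrow W'$ of degree $2$ differ by automorphisms of $W$ and $W'$.
\end{Proposition}

\begin{proof}
We have to show that the covering involutions $\iota,\iota'$ are conjugate.
Let $E\cong E_8(2)$ be the anti-invariant lattice of $\iota$, and let $B$ be the primitive closure of $T_W+E$ in $\Lambda$.
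Define $E',B'$ likewise.
The overlattice $B$ is given by an embedding
\[
H=\bigl(T_W\otimes\Q\cap(\Lambda^\iota)^\vee\bigr)/T_W\hookrightarrow E^\vee/E
\]
which reverses the quadratic forms.
Comparing discriminants in \eqref{eq:Nik}, we find $H=0$ in the first case and $H=\frac12T_W/T_W$ in the second.
By Witt's theorem, two such embeddings differ by an isometry of $E^\vee/E$.
Every isometry of $E^\vee/E$ lifts to $E$.
Hence there is an isometry $B\to B'$ which is the identity on $T_W$ and maps $E$ to $E'$.

Let $r\le5$ be the rank of $T_W$.
Then $B^\perp$ is indefinite of rank $14-r\ge9$, and $B^\vee/B$ has length at most $5$ at odd primes.
If $H=0$, the discriminant form of $B$ has that of $U(2)$ as a summand.
Otherwise, modulo $2$, the sublattice $E$ is totally isotropic and its pairing with $B$ has rank $r$.
So the form on $B/2B$ has rank $2r$, and the 2-length of $B^\vee/B$ is $8-r$.
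In both cases the primitive embedding of $B$ into $\Lambda$ is unique by \cite[Thm.~1.14.4]{N79}.
Thus $B\to B'$ extends to a Hodge isometry $h$ of $\Lambda$ with $h\iota=\iota'h$.

After changing the sign of $h$ if necessary,
there is a unique $w$ in the Weyl group of $\NS(W)$ such that $wh$ preserves the ample cone.
Since $\iota'wh\iota=(\iota'w\iota')h$ preserves it too, $w$ commutes with $\iota'$.
By the Torelli theorem, $wh$ comes from an automorphism which conjugates the two involutions.
\end{proof}

\section{The family}\label{s:fam}

\subsection{Transcendental lattice}

On the space $V=\Q^8$ of vectors $u=(u_1,u_2,v,u_3,u_4)$, $v\in\Q^4$, consider the bilinear form with
$u^2=u_1u_4+u_2u_3-Q(v)$. Put
\[
L=\{u: u_i\in\Z,\ v\in R\},\qquad T=\{u: u_i\in2\Z,\ v\in R_0\}.
\]
Then $L(2)=U^2+(R,-2Q)$ and $T=U(2)^2+(R_0,-Q)$ are even lattices of signature $(2,6)$.
Since $T=\{u\in L:(u,L)\subset\Z\}$, we have $\Or(L)\subset\Or(T)$.
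Let $\cD$ be the set of non-zero multiples of the vectors
\[
\Omega(Z)=(1,\tau,z,\omega,Q(z)-\tau\omega)
\]
with $Z$ in the tube domain.
This is the cone over one component of the period domain.
We write $\Or^+$ for the isometries preserving it.

We describe $\mu\in T^\vee$ by coordinates $(k,n,l,m,k')\in\Z^2\times2R\times\Z^2$, defined by
\[
2(\mu,\Omega(Z))=k(Q(z)-\tau\omega)+n\tau+l\cdot z+m\omega+k'.
\]
Then
\[
d(\mu):=5\mu^2=5(kk'+nm)-\tfrac14(5l_1^2+5l_2^2+5l_3^2+l_4^2)\in\Z .
\]
We have $T^\vee/T\cong\F_2^6\times\Z/5\Z$.
Coordinates on $\F_2^6$ are $k,k',n,m,l_4$ and $f=|l|/2$ modulo $2$.
The coordinate on $\Z/5\Z=T^\vee/L$ is $l_4$ modulo $5$.
One checks that
\begin{equation}\label{eq:d}
d(\mu)\equiv kk'+nm+f(1+l_4)\bmod2,\qquad d(\mu)\equiv l_4^2\bmod 5.
\end{equation}

Let $\cN$ be the Nikulin lattice, generated by eight orthogonal roots $\Theta_j$ and $\frac12\sum\Theta_j$.
Its discriminant group consists of the even subsets $J$ of the eight indices modulo complements, represented by $\frac12\sum_{j\in J}\Theta_j$.
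The discriminant form is that of $U(2)^3$, and its isometry group is $S_8$.
The lattice $M=U(2)^2+D_8$ has the same discriminant form.
So we may fix a gluing of $U+\cN$ and $M$ to the K3 lattice $\Lambda$.

Let $A_4\subset D_8$ be spanned by the differences of the last five unit vectors.
The map $v\mapsto(v_1,v_2,v_3,v_4,\dots,v_4)$ identifies $T$ with $A_4^\perp\subset M$, and
\begin{equation}\label{eq:ML}
M^\vee\cap V=L.
\end{equation}
Both $T$ and
\[
S=U+\cN+A_4
\]
have discriminant $\pm2^6\cdot5$, so $S=T^\perp$ in $\Lambda$.
Under the gluing, each $\mu\in T^\vee$ with $d(\mu)$ odd determines a \emph{pair} of indices $J(\mu)$.
Every $\sigma\in\Or^+(T)$ extends to an isometry of $\Lambda$
which fixes $U$, permutes the $\Theta_j$ and acts as $\pm1$ on $A_4$.
In this way $\Or^+(T)$ acts on the indices.

\subsection{Elliptic fibration}

\begin{Proposition}\label{prop:fib}
Each $\Omega\in\cD$ determines an elliptic K3 surface
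\[
Y_\Omega:\; y^2=x(x^2-2ax+c),\qquad c=a^2-4b,\quad a=a_4t^4+a_3t^3+\dots,\quad\deg b\le3,
\]
on which $dt\wedge dx/y$ has period $\Omega$, together with a labelling $p_j$ of the zeros of the binary octic $c$.
These data are unique up to substitutions $t=rt'+r'$, which replace $a,c$ by
\begin{equation}\label{eq:aff}
r^{-2}a(rt'+r'),\qquad r^{-4}c(rt'+r').
\end{equation}
Locally on $\cD$ they can be chosen holomorphically.
The group $\Or^+(T)$ merely permutes the labels.
The coefficients $a_4,a_3$ never vanish simultaneously.
\end{Proposition}

\begin{proof}
We use the usual dictionary between lattices and elliptic fibrations \cite{SS}.
Take a marked K3 surface $Y$ with period $\Omega$.
Change the marking by $\pm1$ and the Weyl group of $\NS(Y)$, so that the fixed generators of $U\subset S$
become the fibre $F$ and the zero section $O$ of an elliptic fibration.
Each root in the frame $U^\perp\subset\NS(Y)$ is supported on one fibre.
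Let $p_j$ and $p_\infty$ be the base points of the fibres supporting $\Theta_j$ and $A_4$.

The class $\frac12\sum\Theta_j$ defines a section $P$ with $2P=O$.
A primitive sublattice of a root lattice which is rationally spanned by roots is itself a root lattice.
As $\cN$ is not a root lattice, $P\ne O$.

Two such markings differ by an isomorphism of surfaces and an element of the Weyl group of the frame, by the Torelli theorem.
This Weyl group changes none of $F,O,P,p_j,p_\infty$.
So these data depend only on $\Omega$.
The extension of $\sigma\in\Or^+(T)$ to $\Lambda$ shows that $\sigma$ only relabels the $p_j$.

Put $p_\infty$ at $t=\infty$ and $P$ at $(0,0)$, and scale $x,y$ to obtain the required 2-form.
This gives an equation $y^2=x(x^2-2ax+c)$, unique up to \eqref{eq:aff}.
The fibration and the zero section extend over the local deformation space on which $S$ stays algebraic.
The section $P$ varies holomorphically on the smooth fibres, being defined by a line bundle.
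Each root in $\cN+A_4$ is, up to sign, the class of a unique effective divisor, and this divisor moves in a flat family.
Hence $p_j,p_\infty,a,c$ vary holomorphically.

Suppose now that $\NS(Y)=S$.
Then $P$ meets a non-identity component over the eight distinct points $p_j$, so these are the zeros of $c$.
The fibre at $\infty$ has type $I_5$.
The discriminant is a constant multiple of $c^2b$, so the binary octic $b=(a^2-c)/4$ vanishes to order $5$ there.
Such periods are dense.
Therefore $\deg b\le3$, and $c$ has divisor $\sum p_j$, for all $\Omega$.
Finally, if $a_4=a_3=0$, the equation would not be minimal at $\infty$.
\end{proof}

\subsection{Quotient family}

Let $X_\Omega$ be the K3 surface $y^2=x(x^2+ax+b)$.
It resolves the quotient of $Y_\Omega$ by the translation $\iota$ by $P$.
Let $V_\Omega\subset V$ be the smallest subspace whose complexification contains $\Omega$.

\begin{Lemma}\label{lem:T}
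For every $\Omega\in\cD$ there are Hodge isometries
\[
T_{Y_\Omega}\cong T\cap V_\Omega,\qquad T_{X_\Omega}\cong(L\cap V_\Omega)(2).
\]
\end{Lemma}

\begin{proof}
The first holds by construction.
For the second, assume first that $V_\Omega=V$.
Then $\iota$ preserves each component of the $I_5$ fibre and interchanges the two components over each $p_j$.
Thus $M\subset\Lambda^\iota$ and $(1+\iota)\Theta_j=\pm F$.
By \eqref{eq:ML} we get $V\cap(\Lambda^\iota)^\vee\subset L$.

Conversely let $u\in L$.
There are integers $k_j$ with even sum such that $u+\frac12\sum k_j\Theta_j\in\Lambda$.
Applying $1+\iota$ gives an element of $2u+\Z F$.
Since $F\in(1+\iota)\Lambda$, it follows that $u\in\frac12(1+\iota)\Lambda$.
Now \eqref{eq:Nik} yields $T_{X_\Omega}\cong L(2)$.

For arbitrary $\Omega$ we specialise, as in \cite[Lemma 8]{Sch}.
Choose a small disc through $\Omega$ which lies in no rational hyperplane.
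After a finite base change, the Weierstrass models of the surfaces $X$ over the disc have a simultaneous resolution, which we mark.
At all but countably many points of the disc, some primitive embedding $L(2)\hookrightarrow\Lambda$ matches the period lines.
There are only countably many embeddings.
So one of them does this on an uncountable set, and hence on the whole disc.
\end{proof}

\subsection{Lattice enhancement}

\begin{Lemma}\label{lem:N}
Every $N\in\N$ equals $Q(v)$ for some primitive $v\in R$ with $v\notin R_0$.
\end{Lemma}

\begin{proof}
We use the three squares theorem.
If $N$ is even, then $4N-5\equiv3\bmod8$ is a sum of three odd squares.
This gives $v\in(\Z+\frac12)^4$ with $v_4=\frac12$, which is primitive.

For $N\equiv3\bmod4$, $N\ge7$, and for $N=5,9,13,17$, write $N-5$ as a sum of three squares and take $v_4=1$.
For $N\equiv1\bmod4$, $N\ge21$, do the same with $N-20$ and $v_4=2$.
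For $N=1,3$ take $(1,0,0,0)$ and $(1,1,1,0)$.
None of these vectors is divisible in $R$ by an odd prime.
Since $Q(v)$ is odd, they lie neither in $2R$ nor in $R_0$.
\end{proof}

For such a vector let $L_v\subset L$ be the sublattice where the $R$-component lies in $\Z v$.
It is primitive, and $2R\subset R_0$, so
\begin{equation}\label{eq:Lv}
L_v(2)=U^2+\langle-2N\rangle,\qquad T\cap(L_v\otimes\Q)=2L_v.
\end{equation}

\subsection{The fibre at infinity}

Put
\[
\cM=\{\mu\in T^\vee:\ d(\mu)=-1,\ l_4\equiv2\bmod5\}.
\]
By \eqref{eq:d}, every vector of square $-1/5$ in $T^\vee$ lies in $\pm\cM$.
We call the divisors $\mu^\perp\subset\cD$, $\mu\in\cM$, the \emph{mirrors}.
The reflection $u\mapsto u+10(u,\mu)\mu$ in a mirror belongs to $\Or^+(T)$.

\begin{Lemma}\label{lem:mirror}
The mirrors are pairwise disjoint, and their union is the locus $a_4=0$.
On $\mu^\perp$ we have $p_j=\infty$ exactly for $j\in J(\mu)$.
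\end{Lemma}

\begin{proof}
If $a_4=0$, then $a_3\ne0$. So $c$ has degree $6$, and exactly two of the $p_j$ are infinite.

Let $\Omega\in\mu^\perp$ and $J(\mu)=\{j,j'\}$.
There is $\varpi\in A_4^\vee$, shortest in its class, with
\[
\xi=\mu+\tfrac12(\Theta_j+\Theta_{j'})+\varpi\in\Lambda.
\]
The possible squares of $\varpi$ are $0,-4/5,-6/5$.
As $\Lambda$ is even, $\varpi^2=-4/5$.
So $\xi$ is a root of the frame which is orthogonal to none of $\Theta_j,\Theta_{j'},A_4$.
Hence $p_j=p_{j'}=\infty$ and $a_4=0$.

If also $\Omega\in\mu'^\perp$, then $J(\mu')=J(\mu)$, so $\mu-\mu'\in T$.
The space $V\cap\Omega^\perp$ is negative definite, and the triangle inequality gives $(\mu-\mu')^2\ge-4/5$.
Thus $\mu=\mu'$.

Conversely let $a_4=0$.
The fibre at $\infty$ has type $I_n^*$ with $n\ge3$.
Its root lattice $D_r$, $r\ge7$, contains $A_4$ and exactly two of the eight roots, say $\Theta_j,\Theta_{j'}$.
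Since $\frac12\sum\Theta_i\in\Lambda$, the vector $\frac12(\Theta_j+\Theta_{j'})$ lies in $D_r^\vee$.
It has square $-1$, so it is a unit vector.
After a signed permutation of the unit vectors $e_i$, we therefore have $\Theta_j,\Theta_{j'}=e_r\pm e_{r-1}$,
while $A_4$ is spanned by the differences of $e_1,\dots,e_5$.
The root $e_1+e_r$ projects to vectors of square $-4/5$ in $A_4^\vee$ and $-1$ in $\cN^\vee$.
Its projection to $T^\vee$ thus has square $-1/5$, and it is orthogonal to $\Omega$.
\end{proof}

\section{The eight series}\label{s:series}

By a modular form of weight $k$ we mean a function on $\cD$, homogeneous of degree $-k$
and invariant under a subgroup of finite index in $\Or^+(T)$; similarly for other lattices.
In signature $(2,n)$, $n\ge5$, a non-constant holomorphic modular form has weight at least $n/2-1$,
the singular weight (see \cite[\S3]{B95}).

For $\mu\in T^\vee$ put
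\[
w_j(\mu)=\begin{cases}
3&d(\mu)\text{ odd},\ j\in J(\mu),\\
-1&d(\mu)\text{ odd},\ j\notin J(\mu),\\
0&d(\mu)\text{ even}.
\end{cases}
\]

\subsection{Positions of the singular fibres}

Away from the mirrors define
\[
G_j=\sqrt{a_4}\,\Bigl(p_j+\frac{a_3}{4a_4}\Bigr).
\]
By \eqref{eq:aff}, the vector $G=(G_j)$ is determined by $\Omega$ up to sign.
In the coordinate $t'=\sqrt{a_4}\,(t+a_3/(4a_4))$, the polynomial $a$ is monic and
\begin{equation}\label{eq:cG}
c=\prod_j(t'-G_j),\qquad \sum_jG_j=0.
\end{equation}

\begin{Proposition}\label{prop:G}
The sign can be chosen so that the $G_j$ are meromorphic modular forms of weight $1$, holomorphic off the mirrors.
They satisfy $G_{\sigma j}(\sigma\Omega)=\chi(\sigma)G_j(\Omega)$ for a character $\chi:\Or^+(T)\to\{\pm1\}$.
There is a constant $\rho\neq0$ such that
\[
G_j-\rho\,\frac{w_j(\mu)}{(\mu,\Omega)}
\]
is holomorphic along $\mu^\perp$ for all $j$ and all $\mu\in\cM$.
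\end{Proposition}

\begin{proof}
Near $\mu^\perp$, the monic octic $a_4^6\,c(t/a_4)$ has holomorphic coefficients, and its roots are the $a_4p_j$.
On $\mu^\perp$ it becomes $t^6(t+a_3)^2$.
By Lemma \ref{lem:mirror}, the functions $\sqrt{a_4}\,G_j=a_4p_j+a_3/4$ therefore extend holomorphically, with
\begin{equation}\label{eq:res}
\sqrt{a_4}\,G_j=-\tfrac14a_3\,w_j(\mu)\quad\text{on }\mu^\perp.
\end{equation}

Multiplying $\Omega$ by $r$ multiplies $a$ by $r^{-2}$.
So $\Sigma=\sum G_j^2$ is a meromorphic modular form of weight $2$ for $\Or^+(T)$.
By \eqref{eq:res}, its pole order $\nu$ along $\mu^\perp$ equals the vanishing order of $a_4$.
This is positive, and it is even because $\Sigma$ is invariant under the reflection in $\mu$.

We bound $\nu$ by the restriction argument of \cite[\S2]{WW}.
As the mirrors are disjoint, $(\mu,\Omega)^\nu\Sigma$ restricts to a non-zero \emph{holomorphic} modular form of weight $2-\nu$ on $\mu^\perp$.
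Hence $\nu=2$, and the restriction is constant.

In particular $\sqrt{a_4}$ is locally holomorphic.
So $G$ is everywhere locally meromorphic, with simple poles along the mirrors.
The tube domain is simply connected, so we can choose a global branch there and extend it to $\cD$ with degree $-1$.
Proposition \ref{prop:fib} gives the character $\chi$.
By \eqref{eq:res} we have $(\mu,\Omega)G_j=\rho_\mu w_j(\mu)$ on $\mu^\perp$.
Here $\rho_\mu$ is a non-zero constant, since $24\rho_\mu^2$ is the restriction of $(\mu,\Omega)^2\Sigma$.
Moreover $\rho_{\sigma\mu}=\chi(\sigma)\rho_\mu$ whenever $\sigma\mu\in\cM$.

It remains to see that $\ker\chi$ contains a group which acts transitively on $\cM$.
Write $L(2)=U+K$ with $K=U+(R,-2Q)$, and let $e,e'$ be the isotropic generators of the first $U$.
The elements of $\cM$ have the same square and the same class modulo $L$.
They are primitive in $L(2)^\vee$, since $u^2\in\frac1{10}\Z$ on this subgroup of $V$.
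By Eichler's criterion \cite[Prop.~3.3]{GHS},
the group generated by the transvections $t(e,u),t(e',u)$, $u\in K$, is transitive on $\cM$.

Now $u\mapsto\chi(t(e,u))$ is a homomorphism on $K$ which is invariant under the transvections of $K$.
Let $e_1,e_1'$ be the isotropic generators of $U\subset K$, and let $v,v'\in R$.
The transvection $t(e_1,v)$ sends
\[
v'\mapsto v'-(v,v')_K\,e_1,\qquad e_1'\mapsto e_1'+v+Q(v)e_1.
\]
Since $(v,v')_K$ takes the value $1$, our homomorphism is trivial on $e_1$, hence on $R$, and by symmetry on $e_1'$.
The same argument applies to $t(e',u)$.
\end{proof}

We can also recover the surfaces on a mirror $\mu^\perp$ from $G$.
Let $a,b,c$ be normalised as in \eqref{eq:cG}.
Let $s$ be the mean of the two $G_j$ with $j\in J(\mu)$;
these are the two whose residue is $-3$ times that of the others.
Replace $a,b,c$ by
\begin{equation}\label{eq:pole}
s^2a\Bigl(\frac ts-\frac s3\Bigr),\qquad s^4b\Bigl(\frac ts-\frac s3\Bigr),\qquad s^4c\Bigl(\frac ts-\frac s3\Bigr).
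\end{equation}
In terms of a local coordinate $t$ from Proposition \ref{prop:fib}, the new coordinate is $s\sqrt{a_4}\,(t-\bar p)$,
where $\bar p$ is the mean of the six finite $p_j$.
The factor $s\sqrt{a_4}$ is a unit by \eqref{eq:res}.
So the polynomials \eqref{eq:pole} are holomorphic along the mirror and define $X_\Omega,Y_\Omega$ there.
This remains true if $G$ is multiplied by a non-zero constant.

\subsection{Labels}

We now name the eight indices by sign vectors.
The isotropic class $\kappa\in\F_2^6$ whose only non-zero coordinate is $k'$
corresponds to a partition of the indices into two quadruples.
The classes with $d$ odd and $k=0$ are the pairs contained in one of the quadruples.
Modulo $\kappa$, each quadruple contributes three classes with sum zero.
By \eqref{eq:d}, the six resulting classes are
\[
(n,m,l_4,f)=\begin{cases}
(0,0,0,1),\ (1,1,1,0),\ (1,1,1,1)&(\epsilon=1),\\
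(1,0,0,1),\ (1,1,0,0),\ (0,1,0,1)&(\epsilon=-1).
\end{cases}
\]
The two rows are the only triples with sum zero, so they correspond to the quadruples.

The three pairs which contain a given index $j$ and lie in its quadruple form a lift of the corresponding row with sum $\kappa$.
There are four such lifts, one for each index in the quadruple.
In either row, $(m,f)$ runs through the non-zero vectors of $\F_2^2$.
Hence we can label the indices by $j=(\delta,\alpha,\beta)$ in such a way that, for $\mu=(0,\lambda,k')$ with $d(\mu)$ odd,
\begin{equation}\label{eq:label}
j\in J(\mu)\iff \delta=\epsilon_\lambda\ \text{ and }\ (-1)^{k'}=-\alpha^m\beta^{|l|/2}.
\end{equation}

\subsection{Theta lift}

We need the following case of \cite[Thm.~14.3]{B98}, with $m^+=1$.
We write $\lambda^2$ for the square of $(0,\lambda,0)\in T^\vee$.

\begin{Theorem}[Borcherds]\label{thm:B}
Let $\Phi_\mu(\tau)=\sum_\nu c_\mu(\nu)q^\nu$, $\mu\in T^\vee/T$, be holomorphic on the upper half plane and meromorphic at the cusp,
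with $\nu\in\mu^2/2+\Z$ and
\begin{equation}\label{eq:Weil}
\Phi_\mu(-1/\tau)=-\frac{1}{\tau\sqrt{320}}\sum_{\mu'\in T^\vee/T}e^{-2\pi i(\mu,\mu')}\Phi_{\mu'}(\tau).
\end{equation}
Then there is a meromorphic modular form $\Psi$ of weight $1$ with the following properties.
Its singular part at $\Omega_0\in\cD$ is a fixed non-zero multiple of
\[
\sum_{0\ne\mu\in T^\vee\cap\Omega_0^\perp}\frac{c_\mu(\mu^2/2)}{(\mu,\Omega)}.
\]
For $\im Z$ in a Weyl chamber $\mathcal W$ and $\Delta(Z)$ large,
\[
\Psi(\Omega(Z))=\mathrm{const}+\sum_{(\lambda,\mathcal W)>0}\ \sum_{k'=0,1}
c_{(0,\lambda,k')}(\lambda^2/2)\sum_{r\ge1}\bigl((-1)^{k'}\zeta_\lambda\bigr)^r.
\]
\end{Theorem}

\begin{Lemma}\label{lem:input}
For each $j$, the functions $\Phi_\mu=w_j(\mu)\,g_{l_4}$ satisfy these hypotheses.
\end{Lemma}

\begin{proof}
In \eqref{eq:g} only odd $d\equiv r^2\bmod5$ occur, so the exponents are as required by \eqref{eq:d}.
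Poisson summation and $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ give
\[
g_r(-1/\tau)=\frac1{\tau\sqrt5}\sum_{r'\bmod5}e^{-2\pi irr'/5}g_{r'}(\tau).
\]
Here $rr'/5$ is the bilinear form on the 5-part of $T^\vee/T$.

For the 2-part, let $J$ be an even set of indices.
Put $s_i=-1$ for $i\in J$ and $s_i=1$ otherwise, and let $s=\sum s_i$.
Summing over all pairs $I$, we find
\[
\sum_I(-1)^{|I\cap J|}w_j(I)=4s_j(s-s_j)-\tfrac12(s^2-8)=4s_js-\tfrac12s^2 .
\]
Inspection of the cases $|J|=0,2,4$ shows that this equals $-8w_j(J)$.
The two formulas multiply to \eqref{eq:Weil}.
\end{proof}

\begin{Proposition}\label{prop:gamma}
There is a constant $\rho'\ne0$ such that $\gamma_j(Z)=\rho'\,G_j(\Omega(Z))$ for all $j$.
\end{Proposition}

\begin{proof}
Let $\Psi_j$ be the lift of the form in Lemma \ref{lem:input}.
The only negative exponent of this form is $-1/10$, with coefficient $\pm w_j(\mu)$ for $\mu\in\pm\cM$.
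By Proposition \ref{prop:G}, there is $\rho'\ne0$ such that all $\frac12\Psi_j-\rho'G_j$ are holomorphic.
They have weight $1$, while the singular weight is $2$. So they vanish.

Choose the Weyl chamber containing the points where $\im z$ is small and $\im z_4>0$.
For $C(\lambda)\ne0$ we have $nm\geq0$, and positivity on this chamber means $\lambda>0$.
By \eqref{eq:label}, the sum
\[
\frac12\sum_{k'=0,1}w_j(0,\lambda,k')\,\frac{(-1)^{k'}\zeta_\lambda}{1-(-1)^{k'}\zeta_\lambda}
\]
is the fraction in \eqref{eq:gamma}.
Hence $\frac12\Psi_j-\gamma_j$ is a constant $\theta_j$.

The translations $\omega\mapsto\omega+1$ and $z\mapsto z+(\frac12,\frac12,\frac12,\frac12)$ are transvections, so they lie in $\ker\chi$.
They change the sign of $\alpha$ and of $\beta$ respectively, both in \eqref{eq:label} and in \eqref{eq:gamma}.
Thus $\theta_j$ depends only on $\delta$.

The reflection $z_4\mapsto-z_4$ is that in the mirror $z_4=0$.
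It fixes the six labels other than $(1,\pm1,-1)$.
The corresponding $G_j$ are even or odd in $z_4$, and they have a simple pole at $z_4=0$, so they are odd.
As $\im\tau,\im\omega\to\infty$, the series $\gamma_j$ tends to
\[
\frac\delta2\cdot\frac{1+\zeta^2}{1-\zeta^2}-\frac{(1+\delta)\beta\zeta}{1-\zeta^2},\qquad\zeta=e^{2\pi iz_4},
\]
which is odd as well. Therefore all $\theta_j$ vanish.
\end{proof}

\subsection{Convergence}\label{ss:conv}

So far we have used \eqref{eq:gamma} only for large $\Delta(Z)$.
The vector $(g_r)$ is a modular form with polar exponent $-1/10$.
So the Hardy--Ramanujan--Rademacher estimate gives $|C(d,r)|\le\exp((2\pi/5+o(1))\sqrt d)$.
For $\lambda>0$ with $d=5\lambda^2>0$, the reversed Cauchy--Schwarz inequality gives
\[
|\zeta_\lambda|\le\exp\bigl(-2\pi\sqrt{d\,\Delta(Z)/5}\bigr).
\]
Hence \eqref{eq:gamma} converges locally uniformly, as a series of meromorphic functions, for $\Delta(Z)>1/5$.

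Consider the substitutions which send $Z$ to
\begin{gather*}
(\tau+1,z,\omega),\qquad\Bigl(-\frac1\tau,\ \frac z\tau,\ \omega-\frac{Q(z)}\tau\Bigr),\\
\Bigl(\tau,\ z+v\tau,\ \omega+\frac{Q(z+v\tau)-Q(z)}\tau\Bigr)\quad(v\in R),\qquad(\omega,z,\tau).
\end{gather*}
They come from $\Or^+(L)$, so they do not change the surfaces.
As functions on $\cD$, the $\gamma_j$ are permuted up to a common sign.
In the coordinate $Z$, the second substitution also contributes the common factor $\tau$.

\begin{Lemma}
Every $Z$ can be moved into the range $\Delta>1/5$ by these substitutions.
\end{Lemma}

\begin{proof}
The function $h=\Delta/\im\tau$ is invariant under the first three types.
Up to a constant, $1/h$ is the covolume of a fixed isotropic plane of $L$ for the positive definite majorant attached to $Z$.
A positive definite lattice has only finitely many sublattices of rank $2$ and bounded covolume.
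So we may assume that $h$ is maximal on the orbit, and that $\tau$ lies in the standard fundamental domain.

Write $z=u\tau+u'$ with $u,u'$ real, and put $\phi(u)=\min_{v\in R}Q(u-v)$.
We have $\im\omega=h+Q(u)\im\tau$.
Maximality and the last substitution force $\im\omega\ge\im\tau$, also after any substitutions of the first three types.
For coprime integers $r,r'$ this yields
\[
\phi(r'u-ru')\ge1-\Delta\,\frac{|r\tau+r'|^2}{(\im\tau)^2}.
\]
Suppose that $\Delta\le1/5$.
Then $\phi(u),\phi(u')\ge11/15$, and $\phi(u\pm u')\ge3/5$ for at least one sign.

Let $o=(0,0,0,\frac12)$. We claim that $\phi(u)\ge11/15$ implies $\phi(u-o)<3/20$.
Since $2o\in R$, the triangle inequality then gives $\phi(u\pm u')<3/5$, a contradiction.

Using $R$ and sign changes, we may assume that $u=o+y$ with $0\le y_1,y_2,y_3\le\frac12$ and $0\le y_4\le\frac14$.
Put $s=\sum_{i\le3}y_i^2$ and $s'=\sum_{i\le3}y_i(1-y_i)\ge s$.
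The distances from $u$ to $(0,0,0,1)$ and $(\frac12,\frac12,\frac12,\frac12)$ give
\[
s+5(\tfrac12-y_4)^2\ge\tfrac{11}{15},\qquad\tfrac34-s'+5y_4^2\ge\tfrac{11}{15}.
\]
Adding these, we get $10y_4^2-5y_4+\frac8{15}\ge0$. Hence $y_4<0.155$ and $5y_4^2<0.121$.
The second inequality now gives $s'<5/36$.
So $y_1,y_2,y_3<1/6$ and $s\le s'/5<0.028$.
Thus $Q(y)<0.149$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm} (1), (2)}\label{ss:proof}

The vector $v$ exists by Lemma \ref{lem:N}. Put $\Omega=\Omega(Z)$.
A monic octic $c$ determines a unique monic quartic $a$ with $\deg(a^2-c)\le3$.
So Proposition \ref{prop:gamma}, together with \eqref{eq:cG} or \eqref{eq:pole},
identifies the surfaces \eqref{eq:XY} with $X_\Omega$ and $Y_\Omega$, up to a rescaling of the coordinates.

Let $\pi_{ij}$ be the coordinates on $H^2(A,\Z)$ given by pairs of columns of the period matrix.
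The cup square is $-2(\pi_{12}\pi_{34}-\pi_{13}\pi_{24}+\pi_{14}\pi_{23})$.
The coordinates of the holomorphic 2-form are the minors of the period matrix, which we divide by $N$.
They satisfy $\pi_{24}=-N\pi_{13}$.
The map
\[
(\pi_{ij})\mapsto(\pi_{12},\,-\pi_{23},\,\pi_{13}v,\,\pi_{14},\,-\pi_{34})
\]
is an isometry from the sublattice $\pi_{24}=-N\pi_{13}$ onto $L_v(2)$, and it sends the 2-form to $\Omega$.
Hence Lemma \ref{lem:T} and \eqref{eq:Lv} give Hodge isometries
\[
T_X\cong(L\cap V_\Omega)(2)\cong T_A,\qquad T_Y\cong2(L\cap V_\Omega)\cong T_A(2).
\]
As $Y$ has Picard number at least $17$, it is isomorphic to $\Km(A)$.
The push-forward $T_X(2)\to T_Y$ is an isometric embedding of lattices of the same rank and discriminant, so it is bijective.
Thus the two isogenies form a sandwiched Shioda--Inose structure.

Now let $X'$ be a K3 surface with a primitive embedding $T_{X'}\hookrightarrow L_v(2)$.
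After applying the isometry $Z\mapsto-Z$ if necessary, its period is spanned by some $\Omega(Z)$ as in the theorem.
Then $T_{X'}$ and $T_X$ are Hodge isometric, so $X'\cong X$.
This proves (1), and (2) follows from Proposition \ref{prop:unique}. \qed

\subsection{Examples: $N=2$ and $N=6$}

Assume that $A$ has Picard number one and that no $v_i$ vanishes.
Put $\tilde v=(v_1,v_2,v_3,v_4,\dots,v_4)\in D_8^\vee$.
The frame of $Y$ lies in $\cN^\vee+(D_8^\vee\cap\tilde v^\perp)$, and no unit vector is orthogonal to $\tilde v$.
So its roots are the $\pm\Theta_j$ and the roots of $D_8$ orthogonal to $\tilde v$.
Consequently an absolute value which occurs $r\ge2$ times in $\tilde v$ gives a zero of order $r$ of the binary octic $b$.

For $N=2$ and $v=\frac12(1,1,1,1)$, the polynomial $b$ is therefore constant.
This recovers the fibration with an $I_{16}$ fibre from \cite{vGS}.
For $N=6$ take $v=\frac12(3,3,1,1)$.
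Then $b$ is the square of a linear polynomial, and $X$ has fibres of type $I_{12}$ and $I_4$.

\section{Optimality of the construction}\label{s:opt}

We prove Theorem \ref{thm} (3).
The polynomials $a,b$ have nine coefficients.
Affine changes of $t$ and the scaling of $(x,y)$ leave six moduli.

Suppose that a smooth projective family over a variety of dimension at most $5$ contains every K3 surface with a Shioda--Inose structure.
Choose a primitive polarisation on each component.
We obtain a closed subvariety $B$ of dimension at most $5$ in a finite union of moduli spaces of polarised K3 surfaces.

Fix $N$.
Each primitive embedding of $U^2+\langle-2N\rangle$ into one of the primitive cohomology lattices
defines a holomorphic map from the Siegel half space to the corresponding moduli space.
There are countably many such maps, and every very general point is sent into $B$ by one of them.
By Baire's theorem, one of them has its image $B_N$ inside $B$.

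The $B_N$ are special subvarieties.
By the Andr\'e--Oort theorem, the Zariski closure of a set of special points is a finite union of special subvarieties.
For moduli of K3 surfaces this follows from \cite{Ts} through the Kuga--Satake construction.
Hence some special subvariety $B'\subset B$ contains $B_N$ for infinitely many $N$ of the form $n!$.
Its generic transcendental lattice $T'$ contains the corresponding lattices $U^2+\langle-2N\rangle$ primitively.

The field of generic Hodge endomorphisms of $T'\otimes\Q$ acts on the rational transcendental lattice of every member of $B'$.
A very general point of $B_N$ shows that this field is $\Q$.
By Zarhin's theorem \cite{Za}, the generic Hodge group is then $\mathrm{SO}(T')$.
So $T'$ has rank $\dim B'+2\le7$.

Therefore $T'=U^2+K$, where $K$ is negative definite of rank at most $3$ and contains a primitive vector of square $-2N$.
The discriminant of $K$ is fixed, so one lattice $K$ serves infinitely many $N=n!$.
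By Hilbert reciprocity, $K\otimes\Q_p$ is anisotropic for some prime $p$.
The primitive vectors of $K\otimes\Z_p$ form a compact set, so the $p$-adic valuations of their squares are bounded.
This contradicts $N=n!$ for large $n$. \qed

\end{document}
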